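\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\ogw}{OGW}
\DeclareMathOperator{\gw}{GW}
\DeclareMathOperator{\PD}{PD}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title{Lagrangian spheres in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which products of complex projective spaces, with an arbitrary K\"ahler form, contain a Lagrangian sphere. In complex dimension $N\ge 3$, this happens if and only if one factor has dimension $(N-1)/2$ and its lines have smaller area than those of every other factor. The same condition characterizes the existence of a Lagrangian homology sphere and of a K\"ahler degeneration with isolated singularities. We also show that if $Y$ is closed with $\pi_2(Y)=0$, or $Y=\C^m$, then $\CP^n\times Y$ can contain a Lagrangian sphere only when $\dim_\C Y=n+1$. This answers a question of Biran. Previously, the dimension was known modulo $2n+2$.

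The Lagrangians in question are in general neither monotone nor displaceable. We study them through the point-like bounding chains of Solomon-Tukachinsky. Taking the disk potential as a coordinate on the family of point-like bounding chains turns an open WDVV equation into a linear system. The theorems follow by comparing the leading order of its solution with positivity of area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
One of the first questions to ask about a symplectic manifold $X$ is whether it contains a Lagrangian sphere. Such spheres support Dehn twists, and they appear as vanishing cycles when a K\"ahler manifold acquires isolated singularities. In odd dimensions they are often null-homologous, and the intersection form of $X$ says nothing about their existence.

An example goes back to Audin-Lalonde-Polterovich~\cite{ALP}. Write $\CP^n(a)$ for projective space with the Fubini-Study form for which a line has area $a$. Then
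\begin{equation}\label{eq:alp}
\{([\bar z],z)\;|\;\pi|z|^2=a\}\subset \CP^n(a)\times\C^{n+1}
\end{equation}
is a Lagrangian sphere. So, $\CP^n(a)\times Y$ contains a Lagrangian sphere whenever $\dim_\C Y=n+1$ and $a$ is small. Suppose conversely that $Y$ is closed, $\pi_2(Y)=0$, and $\CP^n\times Y$ contains a Lagrangian sphere. Biran-Cieliebak~\cite{BCi} proved that $\dim_\C Y\ge n+1$, and Biran~\cite{B1,B2} proved that $\dim_\C Y$ is an odd multiple of $n+1$. In~\cite[Section~1.2]{B2}, Biran asks whether the multiples $3(n+1),5(n+1),\ldots,$ occur, for spheres or even for homology spheres. He also gives a necessary condition for the monotone $\CP^n\times\CP^m$ to contain a Lagrangian sphere, which leaves infinitely many pairs $(n,m)$ undecided.

We show that the higher multiples do not occur. Moreover, we solve the existence problem for all products of projective spaces, with any number of factors and any areas. In complex dimension at least $3$, a Lagrangian sphere exists exactly when construction~\eqref{eq:alp} provides one.

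Our main tool is the family of point-like bounding chains introduced by Solomon-Tukachinsky~\cite{ST1}. Every Lagrangian homology sphere carries such a family, canonically parameterized by a variable $s$, whether or not it is monotone. In~\cite{ST1}, the family serves to define open Gromov-Witten invariants of a given Lagrangian. Here, we show that the invariants of a hypothetical Lagrangian would have to satisfy incompatible conditions.

\subsection{Statement of results}

\subsubsection{Products of projective spaces}
By a \textbf{homology sphere} we mean a closed smooth manifold with the integral homology of a sphere. All projective factors below have positive dimension. Following~\cite[Section~5.2]{B1}, a \textbf{K\"ahler degeneration with isolated singularities} of a complex manifold $X$ is a proper holomorphic map from a K\"ahler manifold to the disk with the following properties. Its critical set is finite, non-empty, and contained in the central fiber, and one of its smooth fibers is identified with $X$. The total space then induces a K\"ahler class on $X$.

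\begin{thm}[Products of projective spaces]\label{thm:prod}
Let
\[
(X,\omega)=\CP^{n_1}(a_1)\times\cdots\times\CP^{n_r}(a_r),\qquad N=n_1+\cdots+n_r\ge 3.
\]
The following are equivalent.
\begin{enumerate}
\item\label{it:sph} $X$ contains a Lagrangian sphere.
\item\label{it:hsph} $X$ contains a Lagrangian homology sphere.
\item\label{it:deg} $X$ has a K\"ahler degeneration with isolated singularities inducing the class $[\omega]$.
\item\label{it:num} After reordering the factors,
\begin{equation}\label{eq:cond}
N=2n_1+1\qquad\text{and}\qquad a_1<a_j\quad\text{for } j=2,\ldots,r.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
By Moser's argument, Theorem~\ref{thm:prod} covers every K\"ahler form on $X$. The case $N=2$ is elementary. A Lagrangian $2$-sphere has self-intersection $-2$ and area zero, so there is none in $\CP^2$, and there is one in $\CP^1(a_1)\times \CP^1(a_2)$ only if $a_1=a_2$, when the antidiagonal is an example.
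\end{rem}

\subsubsection{Other products}
We say a closed connected symplectic manifold $Y$ is \textbf{sphere-free} if $c_1(Y)$ vanishes on $\pi_2(Y)$ and $Y$ has a tame almost complex structure with no non-constant holomorphic spheres. Examples are a point, any $Y$ with $\pi_2(Y)=0$, and K\"ahler K3 surfaces.

\begin{thm}[Products with a sphere-free factor]\label{thm:Y}
Let $Y$ be sphere-free, let $r\ge 1$, and suppose
\[
X=\CP^{n_1}(a_1)\times\cdots\times\CP^{n_r}(a_r)\times Y
\]
has complex dimension $N\ge 3$. If $X$ contains a Lagrangian sphere, then~\eqref{eq:cond} holds after reordering the projective factors. When $c_1(Y)=0\in H^2(Y;\R)$, the same is true for Lagrangian homology spheres.
\end{thm}

The converse holds when $Y$ is large enough. See Lemma~\ref{lm:exist}. Taking $r=1$, and noting that any ball in $\C^m$ embeds in a symplectic torus, we obtain the answer to Biran's question.

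\begin{cor}\label{cor:biran}
Let $n\ge 1$ and $n+m\ge 3$.
\begin{enumerate}
\item\label{it:cor1} If $Y$ is closed, $\pi_2(Y)=0$, $\dim_\C Y=m$, and $\CP^n\times Y$ contains a Lagrangian sphere, then $m=n+1$.
\item $\CP^n\times\C^m$ contains a Lagrangian homology sphere if and only if $m=n+1$.
\end{enumerate}
\end{cor}

For monotone products, the upper bound on the dimension needs no further assumption on the second factor.

\begin{thm}[Monotone products]\label{thm:mon}
Let $(M,\omega_M)$ be a closed connected symplectic manifold with $[\omega_M]=c_1(M)$ on $\pi_2(M)$. If $\CP^n(n+1)\times M$ contains a Lagrangian sphere, then $\dim_\C M\le n+1$.
\end{thm}

\begin{rem}
Monotonicity cannot be dropped from Theorem~\ref{thm:mon}. For instance, $\CP^1(2)\times\CP^3(1)\times\CP^3(2)$ contains a Lagrangian sphere by Theorem~\ref{thm:prod}.
\end{rem}

\subsubsection{Flag manifolds}
The method is not limited to products.

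\begin{thm}[Complete flag manifolds]\label{thm:flag}
Let $X$ be a regular coadjoint orbit of a compact semisimple Lie group. If $\dim_\C X>3$, then $X$ contains no Lagrangian homology sphere.
\end{thm}

The bound is sharp, since every regular coadjoint orbit of $SU(3)$ contains a Lagrangian sphere as a fiber of the Gelfand-Cetlin system~\cite{NU}.

\subsubsection{Intuition and motivation}\label{sssec:intuition}
The role of positivity of area is easiest to see in Corollary~\ref{cor:biran}\eqref{it:cor1}, for which we give a direct proof here. In that case a Lagrangian sphere $L$ is monotone with minimal Maslov number $2n+2$. Consider the pearl complex of Biran-Cornea~\cite[Theorem~A]{BCo} over the ring $\Z_2[t]$, where $t$ has degree $-2n-2$ and is not inverted. For the height function on $L$, it has generators $x_0,x_N,$ of degrees $0$ and $N=n+m$. Its homology is a module over the quantum homology of $\CP^n\times Y$. The hyperplane class annihilates $[x_N]$, because the complex vanishes in degree $N-2$. Its $(n+1)$st quantum power is $t$, so $tx_N$ is a boundary. The Morse differential is zero, so this forces $dx_0=tx_N$. Comparing degrees gives $N=2n+1$.

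In general, two things go wrong. There may be disks of Maslov index $2$, and then the hyperplane class acts non-trivially. More seriously, there may be disks of negative Maslov index and positive area, and then no count vanishes for reasons of degree. What remains of the preceding argument is an identity
\[
h^{n+1}-q=\tau B.
\]
Here $q$ is the Novikov variable of a line, $h$ is a weighted count of Maslov $2$ disks through a point, $\tau$ counts disks through two points, and $B$ has non-negative valuation. This bounds the valuation of $\tau$ from above, but it does not tell us which class contributes the leading term of $\tau$.

To find that class, we use the whole family of point-like bounding chains. Its potential is a power series $P(s)$ with $P'(0)=\tau$. We show $\tau\ne 0$, so $P$ can replace $s$ as the coordinate on the family. In this coordinate, one of the open WDVV equations becomes a linear differential system whose coefficients are closed Gromov-Witten invariants. We rescale the system according to the class of least area per unit of Chern number, among the lines and the Maslov $2$ disks. The rescaled system is regular, and so we can read off the size of its solution. For most values of the dimensions, the size is too large for a count of disks of positive area.

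\subsection{Context}

\subsubsection{Floer homology obstructions}
Seidel~\cite{Se} showed that $\CP^n$ contains no Lagrangian with $H_1(L;\Z)=0$. The results of~\cite{BCi,B1,B2} are obtained by passing to a displaceable Lagrangian in an auxiliary manifold. For a Lagrangian sphere in the monotone $\CP^n\times M$ of dimension $N\ge 3$, it is shown in~\cite[Theorem~F]{B2} that $2\gcd(n+1,N_M)$ divides $N+1$, where $N_M$ is the minimal Chern number. Recently, Bae-Kang-Kim~\cite{BKK} extended divisibility conditions of this type to further products. Such conditions allow, for example, $\CP^1\times\C^6$ and the monotone $\CP^1\times\CP^4$ and $\CP^1\times\CP^1\times\CP^1$. All three are excluded by the results above. In a different direction, Kawamoto~\cite{Ka} uses semisimplicity of quantum cohomology to restrict the type of isolated singularity a degeneration can have.

\subsubsection{Bounding chains and open WDVV}
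Bounding chains, and the use of torsion over the positive Novikov ring, are due to Fukaya-Oh-Ohta-Ono~\cite{FOOO}. Point-like bounding chains and the axioms of the resulting invariants are due to~\cite{ST1}, and the open WDVV equations for these invariants to~\cite{ST2}. Those two papers work under a regularity assumption on moduli spaces of disks, which we cannot impose on an unknown Lagrangian. The assumption is removed in the preprint of Hirschi-Hugtenburg~\cite{HH}. Apart from the direct argument in Section~\ref{sssec:intuition}, our non-existence proofs rely on their work.

\subsubsection{Related work}
Dubrovin~\cite{Du} constructs Landau-Ginzburg superpotentials for Frobenius manifolds by inverting solutions of a linear system, the second structure connection. The relation between superpotentials and the open WDVV equations is studied in~\cite{Alc,Alm,PS}. The change of coordinate in Lemma~\ref{lm:linear} is Dubrovin's inversion read backwards, and we do not claim it as new. The choice of scale in Section~\ref{ssec:statement} is modeled on the choice of an extremal ray in Mori theory.

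\subsection{Outline}
Section~\ref{sec:ogw} states the properties of open Gromov-Witten invariants that we use. Section~\ref{sec:lead} is algebraic. It proves Proposition~\ref{prop:main}, which constrains the leading terms of the potential for a class of manifolds that includes those of Theorems~\ref{thm:prod},~\ref{thm:Y}, and~\ref{thm:flag}. Section~\ref{sec:app} deduces the theorems and gives the constructions needed for Theorem~\ref{thm:prod}.

\subsection{General notation}
Throughout, $(X,\omega)$ is a closed connected symplectic manifold of real dimension $2N$, and cohomology has real coefficients. For $v\in H^{2j}(X)$, write $|v|=j$. Denote the unit by $\one$, the small quantum product by $*$, and genus zero Gromov-Witten invariants by $\gw_\beta$. Set
\[
E=c_1(X),\qquad \Pi=H_2(X;\Z)/\text{torsion}.
\]
Let $\Lambda$ be the ring of series $\sum_{\beta\in\Pi}c_\beta T^\beta$ with $c_\beta\in\R$, such that every exponent either is zero or has positive area, and only finitely many exponents have area below any given bound. For $H\in H^2(X)$, define a derivation $D_H$ by
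\[
D_H\sum c_\beta T^\beta=\sum H(\beta)c_\beta T^\beta.
\]
It acts on power series in $s$ coefficient by coefficient.

\section{Open Gromov-Witten invariants of homology spheres}\label{sec:ogw}
This section collects results of~\cite{ST1,ST2}. They are derived there from structure relations for operators defined by moduli spaces of disks. Operators satisfying the same relations are constructed for arbitrary closed $X$ in~\cite{HH}, where the axioms and the open WDVV equations are proved in that generality. See~\cite[Section~1.2]{HH}.

\subsection{Construction}
Let $L\subset X$ be a Lagrangian homology sphere of dimension $N=2k+1\ge 3$. Then $L$ is spin, and $H_2(X,L;\Z)=H_2(X;\Z)$ with Maslov index $2E$. By~\cite[Theorem~2]{ST1}, for every bulk deformation there is a bounding chain with integral over $L$ equal to a formal variable $s$, and it is unique up to gauge equivalence. This is the point-like bounding chain.

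Suppose $[L]=0\in H_N(X;\R)$. The enhanced superpotential of~\cite{ST2} depends on the choice of a splitting, which identifies $H^*(X)$ with a space of bulk deformations. Fix such a choice. The coefficients of the enhanced superpotential, summed over the torsion of $H_2(X;\Z)$, are symmetric multilinear maps
\[
\ogw_{\beta,j}:H^{even}(X)^{\otimes d}\longrightarrow\R,\qquad \beta\in\Pi,\quad j,d\ge 0.
\]
Write
\[
\Omega(v_1,\ldots,v_d)=\sum_{\beta,j}\ogw_{\beta,j}(v_1,\ldots,v_d)\,T^\beta\frac{s^j}{j!},
\]
and write $\Omega$ for the series with $d=0$. We extend $\Omega(v)$ to be $\Lambda$-linear in $v$.

\subsection{Properties}
The first part of the next proposition holds by construction, since only sums of classes of holomorphic disks and spheres contribute. See~\cite[Section~3.2.5]{ST1}. The other parts are contained in the axioms~\cite[Theorem~4]{ST1}, in the form they take for the enhanced superpotential~\cite{ST2,HH}.

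\begin{prop}[Axioms]\label{prop:ax}\leavevmode
\begin{enumerate}
\item\label{ax:eff} (Effectivity) $\Omega(v_1,\ldots,v_d)\in\Lambda[[s]]$. If $L$ is simply connected, only spherical classes occur as exponents.
\item (Degree) $\ogw_{\beta,j}(v_1,\ldots,v_d)=0$ unless $k-1+E(\beta)+d=jk+\sum_i|v_i|$.
\item (Unit) $\partial_s\Omega(\one)=-1$.
\item (Zero) The exponent $\beta=0$ does not occur in $\partial_s\Omega$.
\item (Divisor) For $j\ge 1$ and $H\in H^2(X)$,
\[
\ogw_{\beta,j}(H,v_1,\ldots,v_d)=H(\beta)\ogw_{\beta,j}(v_1,\ldots,v_d).
\]
\end{enumerate}
\end{prop}

Setting the bulk variables to zero in the second equation of~\cite[Corollary~1.6]{ST2} gives the following.

\begin{prop}[Open WDVV]\label{prop:wdvv}
For $v_1,v_2\in H^{even}(X)$,
\[
\partial_s\Omega(v_1*v_2)-\partial_s^2\Omega\cdot\Omega(v_1,v_2)=-\partial_s\Omega(v_1)\cdot\partial_s\Omega(v_2).
\]
\end{prop}

When $[L]\neq 0$, Theorem~2 of~\cite{ST2} expresses the constant in the Maurer-Cartan equation, up to sign, as $\sum_\beta T^\beta\gw_\beta(\eta_0,\PD[L])$ for any class $\eta_0$ with $\int_L\eta_0=1$. Subtracting the expressions for two choices of $\eta_0$ gives the next statement. It is needed only when $X$ has odd cohomology, so it plays no part in Theorems~\ref{thm:prod} and~\ref{thm:flag}.

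\begin{prop}[Vanishing]\label{prop:van}
Suppose instead that $[L]\ne 0\in H_N(X;\R)$. If $\eta\in H^*(X)$ satisfies $\int_L\eta=0$, then $\gw_\beta(\eta,\PD[L])=0$ for all $\beta\ne 0$.
\end{prop}

\subsection{The potential}
Return to the case $[L]=0$, and denote $\partial_s$ by a prime. For $H\in H^2(X)$ and $v\in H^{even}(X)$, define elements of $\Lambda[[s]]$ by
\[
P=-\Omega',\qquad P_v=-\Omega(v)',\qquad B_{H,v}=-\Omega(H,v).
\]
We call $P$ the \textbf{potential}. Propositions~\ref{prop:ax} and~\ref{prop:wdvv} give
\begin{gather}
P_\one=1,\qquad P_H=D_HP,\qquad B_{H,v}'=D_HP_v,\label{eq:div}\\
P_HP_v-P_{H*v}=P'B_{H,v}.\label{eq:W}
\end{gather}
Give $T^\beta$ degree $E(\beta)$ and $s$ degree $-k$. Thus, $f$ is homogeneous of degree $e$ if and only if $(D_E-ks\partial_s)f=ef$. By the degree axiom,
\begin{equation}\label{eq:degs}
\deg P=1,\qquad \deg P_v=|v|,\qquad \deg B_{H,v}=|v|-k.
\end{equation}
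Finally, set
\[
w=P(0),\qquad \tau=P'(0).
\]
Every exponent $\beta$ of $w$ satisfies $E(\beta)=1$ and $\omega(\beta)>0$. In particular, $P_E(0)=D_Ew=w$.

\section{Leading terms of the potential}\label{sec:lead}

\subsection{Additional notation}
The area need not distinguish between classes, so we refine it. Fix a lexicographic order on $\Pi_\Q=\Pi\otimes\Q$. Declare $\beta\succ 0$ if $\omega(\beta)>0$, or if $\omega(\beta)=0$ and $\beta$ is lexicographically positive. This makes $\Pi_\Q$ a totally ordered group.

Let $K$ be the field of Hahn series $\sum_{\beta\in\Pi_\Q}c_\beta T^\beta$, that is, series with real coefficients and well-ordered support. The series with exponents in $\Pi$ form a subfield $K_\Pi$, which contains $\Lambda$. For $f\in K$ non-zero, let $\nu(f)\in\Pi_\Q$ be its least exponent. Then $\nu$ is a valuation. Write
\[
K_0=\{f\;|\;\nu(f)\succeq 0\}\cup\{0\},\qquad K_+=\{f\;|\;\nu(f)\succ 0\}\cup\{0\}.
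\]
By \textbf{reduction} we mean the map $K_0\to K_0/K_+=\R$, which takes the coefficient of $T^0$. The derivations $D_H$ extend to $K$ by the same formula, and
\begin{equation}\label{eq:DK}
\Lambda\subset K_0,\qquad D_H(K_0)\subset K_+.
\end{equation}

Let $U\subset H^{even}(X)$ be the subalgebra generated by $H^2(X)$ under the cup product. For $0\neq\theta\in\Pi_\Q$, set
\[
\theta^\perp=\{H\in H^2(X)\;|\;H(\theta)=0\},
\]
and let $I_\theta\subset U$ be the ideal generated by $\theta^\perp$. The graded algebra $U/I_\theta$ is generated by any $H$ with $H(\theta)\ne 0$. So, there is an integer $p(\theta)\ge 1$ such that
\[
U/I_\theta\simeq\R[H]/(H^{p(\theta)+1}).
\]

\begin{dfn}\label{dfn:lines}
A \textbf{system of lines} for $X$ is a non-empty collection of linearly independent primitive classes $\ell_1,\ldots,\ell_r\in\Pi$ of positive area with the following properties, where $q_i=T^{\ell_i}$ and $n_i=p(\ell_i)$.
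\begin{enumerate}
\item\label{it:l1} For $H\in H^2(X)$ and $v\in U$, we have $H*v\in U[q_1,\ldots,q_r]$.
\item\label{it:l2} For each $i$, we have $E(\ell_i)=n_i+1$ and $\gw_{\ell_i}(E,E^{n_i},\PD[pt])\ne 0$.
\end{enumerate}
\end{dfn}

\subsection{Statement}\label{ssec:statement}
For the rest of Section~\ref{sec:lead}, assume $X$ has a system of lines and $L\subset X$ is a Lagrangian homology sphere of dimension $2k+1\ge 3$ with $[L]=0$. Consider the classes
\[
\frac{\ell_1}{n_1+1},\;\ldots,\;\frac{\ell_r}{n_r+1},\qquad\text{together with }\nu(w)\text{ if }w\ne 0.
\]
They are distinct, since the $\ell_i$ are independent and only $\nu(w)$ belongs to $\Pi$. Let $\theta$ be the least of them. Then
\[
E(\theta)=1,\qquad\omega(\theta)>0.
\]
We refer to $\theta=\ell_i/(n_i+1)$ as the \textbf{line case} and to $\theta=\nu(w)$ as the \textbf{disk case}.

\begin{prop}\label{prop:main}
We have $\tau\ne 0$ and $p(\theta)\ge k$. In the line case $\theta=\ell_i/(n_i+1)$, we have moreover $n_i=k$ and $\nu(\tau)=\ell_i$.
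\end{prop}

The proof appears in Section~\ref{ssec:proof}, after a series of lemmas.

\subsection{The rescaled quantum product}
Set $u=T^\theta\in K_+$. Define an automorphism $S$ of $U\otimes K$ by $Sv=u^{-|v|}v$ for homogeneous $v$, and for $H\in H^2(X)$ define
\[
M_Hv=u^{-1}S^{-1}(H*Sv).
\]
The quantum product is homogeneous, so $M_H$ is obtained from the operator $H*$ by replacing each $q_j$ with $q_j/u^{n_j+1}$. By the choice of $\theta$, this element equals $1$ if $\theta=\ell_j/(n_j+1)$ and lies in $K_+$ otherwise. So, $M_H$ preserves $U\otimes K_0$ and has a reduction $\Mb_H:U\to U$. Likewise, $w/u\in K_0$. Its reduction $b\in\R$ is zero in the line case and non-zero in the disk case.

\begin{lm}\label{lm:M}\leavevmode
\begin{enumerate}
\item\label{it:M1} For $H\in\theta^\perp$, the operator $\Mb_H$ is cup product with $H$.
\item\label{it:M2} $\Mb_E$ preserves $I_\theta$, and $b-\Mb_E$ is invertible on $U/I_\theta$.
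\item\label{it:M3} $w/u-M_E$ is an automorphism of $U\otimes K_0$.
\end{enumerate}
\end{lm}
\begin{proof}
In the disk case, no quantum corrections survive reduction. In the line case $\theta=\ell_i/(n_i+1)$, only corrections from multiples of $\ell_i$ survive, and these vanish for $H\in\theta^\perp$ by the closed divisor axiom. This proves~\eqref{it:M1}.

The operators $\Mb_H$ commute with each other, because the quantum product is commutative and associative. So, $\Mb_E$ commutes with cup product by elements of $\theta^\perp$, and it preserves $I_\theta$. Write $p=p(\theta)$. The classes $\one,E,\ldots,E^p$, form a basis of $U/I_\theta$, in which
\[
\Mb_EE^j=E^{j+1}\quad\text{for }j<p,\qquad \Mb_EE^p=\epsilon\one.
\]
In the disk case this holds with $\epsilon=0$. In the line case, $p=n_i$ and $q_i$ has degree $p+1$, so it holds with $\epsilon=\gw_{\ell_i}(E,E^{n_i},\PD[pt])\ne 0$. In both cases, the determinant $b^{p+1}-\epsilon$ of $b-\Mb_E$ on $U/I_\theta$ is non-zero. This proves~\eqref{it:M2}.

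Abbreviate $A=b-\Mb_E$. By~\eqref{it:M2}, we have $U=AU+\theta^\perp U$. Since $A$ commutes with cup product by $\theta^\perp$, induction gives $U=AU+(\theta^\perp)^jU$ for all $j\ge 1$. For $j>N$ the second summand vanishes, so $A$ is invertible on $U$. Thus, the determinant of $w/u-M_E$ is a unit of $K_0$.
\end{proof}

\begin{lm}\label{lm:tau}
$\tau\ne 0$.
\end{lm}
\begin{proof}
Equation~\eqref{eq:W} with $H=E$ and $s=0$ reads
\begin{equation}\label{eq:W0}
wP_v(0)-P_{E*v}(0)=\tau B_{E,v}(0).
\end{equation}
Suppose $\tau=0$. Then the $K$-linear functional $v\mapsto P_v(0)$ on $U\otimes K$ vanishes on the image of the operator
\[
w-E*\;=\;uS(w/u-M_E)S^{-1}.
\]
This operator is surjective by Lemma~\ref{lm:M}\eqref{it:M3}, which contradicts $P_\one=1$.
\end{proof}

\subsection{The potential as a coordinate}
By Lemma~\ref{lm:tau}, the series $P'$ is invertible in $K_\Pi[[s]]$. Define derivations of $K[[s]]$ by
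\[
\partial=\frac{1}{P'}\,\partial_s,\qquad \nabla_H=D_H-P_H\partial.
\]
By~\eqref{eq:div}, we have $\partial P=1$ and $\nabla_HP=0$. On $K$, the derivation $\partial$ vanishes and $\nabla_H$ agrees with $D_H$.

Let $\lambda:U\to\R$ be the linear map that vanishes in degrees $|v|\ne k+1$ and takes $v$ of degree $k+1$ to the coefficient of $T^0$ in $P_v(0)/\tau$. For $v\in U$, set
\[
\varphi_v=\frac{P_v}{P'}-\lambda(v)\in K_\Pi[[s]].
\]
Extend $\lambda$ and $v\mapsto\varphi_v$ to $U\otimes K$ by $K$-linearity.

\begin{lm}\label{lm:linear}
For $H\in H^2(X)$ and homogeneous $v\in U$,
\begin{align}
\nabla_H\varphi_v&=-\partial\varphi_{H*v},\label{eq:L1}\\
P\,\partial\varphi_v-\partial\varphi_{E*v}&=(|v|-k-1)\varphi_v.\label{eq:L2}
\end{align}
If $|v|<k$, then also
\begin{equation}\label{eq:L3}
w\varphi_v(0)-\varphi_{E*v}(0)\in K_0.
\end{equation}
\end{lm}
\begin{proof}
Write $g_v=P_v/P'$. Equation~\eqref{eq:W} says that $g_{H*v}=P_Hg_v-B_{H,v}$. By~\eqref{eq:div}, we have $D_HP'=P_H'$ and $D_HP_v=B_{H,v}'$. Therefore,
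\[
\nabla_Hg_v=\frac{D_HP_v-P_H'g_v-P_Hg_v'}{P'}=\frac{(B_{H,v}-P_Hg_v)'}{P'}=-\partial g_{H*v}.
\]
Since $\lambda(v)\in\R$ and $\lambda(H*v)\in K$, we have $\nabla_H\lambda(v)=0=\partial\lambda(H*v)$. Equation~\eqref{eq:L1} follows.

By~\eqref{eq:div} and~\eqref{eq:degs}, we have $P_E=P+ksP'$, and hence
\[
\nabla_E=(D_E-ks\partial_s)-P\partial.
\]
The series $P'$ has degree $k+1$, so $g_v$ has degree $|v|-k-1$. So does $\varphi_v$, because $\lambda(v)=0$ unless this degree is zero. Thus,~\eqref{eq:L2} is the case $H=E$ of~\eqref{eq:L1}.

If $|v|<k$, then $v$ and the components of $E*v$ in $U$ have degree at most $k$, so $\lambda$ vanishes on them. By~\eqref{eq:W0}, the expression in~\eqref{eq:L3} equals $B_{E,v}(0)\in\Lambda\subset K_0$.
\end{proof}

We now rescale these equations. Set
\[
y=\frac{P-w}{u},\qquad \psi_v=u^{k+1}\varphi_{Sv}.
\]
The series $y$ has no constant term and has linear coefficient $\tau/u\neq 0$. So, $K[[s]]=K[[y]]$ and $\partial=u^{-1}\partial_y$. Evaluation at $y=0$ is the same as evaluation at $s=0$. For homogeneous $v\in U$, we have
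\[
\psi_v=u^{k+1-|v|}\varphi_v,\qquad \psi_{M_Hv}=u^{k-|v|}\varphi_{H*v}.
\]
Since $D_Hu=0$ for $H\in\theta^\perp$, Lemma~\ref{lm:linear} gives
\begin{align}
\nabla_H\psi_v&=-\partial_y\psi_{M_Hv}&&\text{for }H\in\theta^\perp,\label{eq:R1}\\
(w/u+y)\,\partial_y\psi_v-\partial_y\psi_{M_Ev}&=(|v|-k-1)\psi_v,\label{eq:R2}\\
(w/u)\,\psi_v(0)-\psi_{M_Ev}(0)&\in K_+&&\text{for }|v|<k.\label{eq:R3}
\end{align}
In~\eqref{eq:R3}, we used that $u^{k-|v|}\in K_+$.

\subsection{Reduction}

\begin{lm}\label{lm:red}
For all $v\in U$, we have $\psi_v\in K_0[[y]]$. Let $F(v)\in\R$ be the reduction of $\psi_v(0)$. Then the linear functional $F:U\to\R$ is non-zero, it vanishes in degree $k+1$, and it vanishes on $I_\theta$.
\end{lm}
\begin{proof}
Let $\mu$ be the least of the valuations $\nu(\psi_v(0))$, as $v$ runs over those elements of a homogeneous basis of $U$ for which $\psi_v(0)\ne 0$. There is such an element, since $\psi_\one(0)=u^{k+1}/\tau$. Each $\psi_v(0)$ is homogeneous of degree zero, so
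\begin{equation}\label{eq:Emu}
E(\mu)=0.
\end{equation}

Write $\psi_v=\sum_j\psi^{(j)}(v)\,y^j$, where the $\psi^{(j)}$ are $K$-linear functionals on $U\otimes K$. The coefficient of $y^j$ in~\eqref{eq:R2} is
\[
(j+1)\,\psi^{(j+1)}\big((w/u-M_E)v\big)=(|v|-k-1-j)\,\psi^{(j)}(v).
\]
By Lemma~\ref{lm:M}\eqref{it:M3} and induction on $j$, every $\psi^{(j)}$ maps $U\otimes K_0$ to $T^\mu K_0$. So, for $v\in U$ we may define $f_v\in\R[[y]]$ to be the coefficientwise reduction of $T^{-\mu}\psi_v$. By the choice of $\mu$, some $f_v(0)$ is non-zero.

We claim that $\mu=0$. Let $H\in\theta^\perp$. Since $\nabla_HP=0$ and $D_Hu=0$, we have $\nabla_Hy=-D_H(w/u)$. The derivation $\nabla_H$ maps $y^{j+1}K[[y]]$ to $y^jK[[y]]$, so it can be applied term by term:
\[
\nabla_H\sum_jc_jy^j=\sum_j(D_Hc_j)\,y^j-D_H(w/u)\,\partial_y\sum_jc_jy^j.
\]
By~\eqref{eq:DK}, it follows that $\nabla_H$ maps $K_0[[y]]$ to $K_+[[y]]$. Also,
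\[
T^{-\mu}\nabla_H\psi_v=H(\mu)\,T^{-\mu}\psi_v+\nabla_H(T^{-\mu}\psi_v).
\]
Thus, multiplying~\eqref{eq:R1} by $T^{-\mu}$, reducing, and applying Lemma~\ref{lm:M}\eqref{it:M1}, we obtain
\begin{equation}\label{eq:nilp}
H(\mu)f_v=-\partial_yf_{H\cup v},\qquad v\in U,\quad H\in\theta^\perp.
\end{equation}
Iterating $N+1$ times gives $H(\mu)^{N+1}f_v=0$ for all $v$, so $H(\mu)=0$. As $H\in\theta^\perp$ was arbitrary, $\mu$ is a multiple of $\theta$. Since $E(\theta)=1$, equation~\eqref{eq:Emu} proves the claim.

Consequently, $\psi_v\in K_0[[y]]$, $F(v)=f_v(0)$, and $F\ne 0$. If $|v|=k+1$, then $\psi_v=\varphi_v$, and $F(v)=0$ by the definition of $\lambda$.

Finally,~\eqref{eq:nilp} now says that $\partial_yf_v=0$ for all $v\in I_\theta$. Let $v\in I_\theta$ be homogeneous. By Lemma~\ref{lm:M}\eqref{it:M2}, we have $\Mb_Ev\in I_\theta$. So, the reduction of~\eqref{eq:R2} is $(|v|-k-1)f_v=0$. Thus, $F(v)=0$ also when $|v|\neq k+1$.
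\end{proof}

\subsection{Conclusion of the argument}\label{ssec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Lemma~\ref{lm:tau} gives $\tau\ne 0$. By Lemma~\ref{lm:red}, $F$ descends to a non-zero functional on $U/I_\theta$. Reducing~\eqref{eq:R3} gives
\[
F\big((b-\Mb_E)E^j\big)=0\qquad\text{for }0\le j<k.
\]
If $p(\theta)<k$, these classes $E^j$ span $U/I_\theta$. Then Lemma~\ref{lm:M}\eqref{it:M2} implies $F=0$, which is a contradiction. So, $p(\theta)\ge k$.

Suppose $\theta=\ell_i/(n_i+1)$, and abbreviate $n=n_i=p(\theta)\ge k$. Choose $0\le j\le n$ with $F(E^j)\ne 0$. By Lemma~\ref{lm:red}, we have $j\ne k+1$. The element $\psi_{E^j}(0)$ has valuation zero, so
\begin{equation}\label{eq:val}
\nu(\varphi_{E^j}(0))=\frac{j-k-1}{n+1}\,\ell_i.
\end{equation}
On the other hand, $\varphi_{E^j}(0)\in K_\Pi$ and $\ell_i$ is primitive. So, $j-k-1$ is a non-zero multiple of $n+1$. Since
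\[
-(n+1)\le-(k+1)\le j-k-1<n+1,
\]
we conclude that $n=k$ and $j=0$. As $\varphi_\one(0)=1/\tau$, equation~\eqref{eq:val} gives $\nu(\tau)=\ell_i$.
\end{proof}

\section{Lagrangian spheres}\label{sec:app}

\subsection{Preliminaries}
In this subsection, $X=\CP^n\times M$ with $n\ge 1$ and $M$ any closed connected symplectic manifold, and $L\subset X$ is a Lagrangian homology sphere of dimension $N\ge 3$. Let $H$ be the hyperplane class of $\CP^n$, let $\ell$ be the class of a line, and let $q=T^\ell$.

\begin{lm}\label{lm:null}
$N$ is odd and $[L]=0\in H_N(X;\R)$.
\end{lm}
\begin{proof}
Since $H|_L=0$, we have $H\cup\PD[L]=0$. By the K\"unneth formula, $\PD[L]=H^n\otimes\alpha$ for some $\alpha\in H^*(M)$. This class has square zero, and the self-intersection of $L$ is $\pm\chi(L)$. So, $N$ is odd.

Suppose $\alpha\ne 0$. Choose $\alpha'\in H^*(M)$ with $\int_M\alpha'\cup\alpha=1$ and set $\eta=H^n\otimes\alpha'$. Then $\int_L\eta=0$. For a product almost complex structure, the curves of class $\ell$ are the lines in the slices $\CP^n\times\{pt\}$, and they are regular. There is one line through two points, so $\gw_\ell(\eta,\PD[L])=\pm 1$. This contradicts Proposition~\ref{prop:van}.
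\end{proof}

Thus, the potential of $L$ is defined. Write $h=D_Hw$.

\begin{lm}\label{lm:tele}
We have
\begin{equation}\label{eq:tele}
h^{n+1}-q=\tau B,\qquad B=\sum_{j=0}^nh^{n-j}B_{H,H^j}(0)\in\Lambda.
\end{equation}
The left-hand side is non-zero. Its valuation has area at most $\omega(\ell)$, and it either equals $\ell$ or is divisible by $n+1$ in $\Pi$.
\end{lm}
\begin{proof}
By the product formula for Gromov-Witten invariants~\cite{HS}, we have $H*H^j=H^{j+1}$ for $j<n$ and $H*H^n=q\one$. So,~\eqref{eq:W} at $s=0$ gives
\[
hP_{H^j}(0)-P_{H^{j+1}}(0)=\tau B_{H,H^j}(0)\quad\text{for }j<n,\qquad hP_{H^n}(0)-q=\tau B_{H,H^n}(0).
\]
Multiply the $j$th equation by $h^{n-j}$ and sum to get~\eqref{eq:tele}. If $h=0$, the remaining claims are clear. Otherwise, $\nu(h^{n+1})=(n+1)\nu(h)$ differs from the primitive class $\ell$. So, $\nu(h^{n+1}-q)$ is the lesser of these two classes.
\end{proof}

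\subsection{Obstructions for products}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
Let $H_i$ and $\ell_i$ be the hyperplane and line classes of the $i$th projective factor. Take the product of the standard complex structures with an almost complex structure on $Y$ that has no non-constant spheres. Every holomorphic sphere in $X$ is then constant in the $Y$ direction and regular. So, $H^2(Y)$ acts on quantum cohomology by cup product, and $H_i$ acts through the quantum cohomology of $\CP^{n_i}$. Moreover,
\[
U/I_{\ell_i}=\R[H_i]/(H_i^{n_i+1}),\qquad \gw_{\ell_i}(E,E^{n_i},\PD[pt])=(n_i+1)^{n_i+1}.
\]
Thus, the $\ell_i$ form a system of lines, and the numbers $n_i$ of Definition~\ref{dfn:lines} are the dimensions of the factors.

Let $L\subset X$ be a Lagrangian as in the theorem. By Lemma~\ref{lm:null}, we have $N=2k+1$ and $[L]=0$. So, Proposition~\ref{prop:main} applies.

Suppose we are in the line case, and reorder the factors so that $\theta=\ell_1/(n_1+1)$. Then $n_1=k$ and $\nu(\tau)=\ell_1$. Let $j>1$. Applying Lemma~\ref{lm:tele} to the $j$th factor, we obtain a non-zero $B\in\Lambda$ such that $\ell_1+\nu(B)$ has area at most $a_j$ and either equals $\ell_j$ or is divisible by $n_j+1$. The class $\ell_1$ has neither of the last two properties, so $\nu(B)\ne 0$. By the definition of $\Lambda$, the area of $\nu(B)$ is positive. Hence $a_1<a_j$.

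Suppose we are in the disk case, so $\theta=\nu(w)\in\Pi$. The class $c_1(Y)$ vanishes on $\theta$. Indeed, either $c_1(Y)=0$, or $L$ is a sphere and $\theta$ is spherical by Proposition~\ref{prop:ax}\eqref{ax:eff}. So, the integers $\theta_i=H_i(\theta)$ satisfy
\begin{equation}\label{eq:one}
\sum_i(n_i+1)\theta_i=1.
\end{equation}
If $\theta_i\ne 0$, then $H_i$ generates $U/I_\theta$. Since $H_i^{n_i+1}=0$, it follows that
\[
n_i\ge p(\theta)\ge k.
\]
By~\eqref{eq:one}, the numbers $n_i$ with $\theta_i\ne 0$ cannot all be equal. So, one factor has dimension at least $k$ and another has dimension at least $k+1$. As $N=2k+1$, after reordering we have $X=\CP^k(a_1)\times\CP^{k+1}(a_2)$.

It remains to show $a_1<a_2$. By~\eqref{eq:one}, there is an integer $e$ such that
\[
\theta_1=-1+(k+2)e,\qquad\theta_2=1-(k+1)e.
\]
Thus,
\[
\omega(\theta)=a_2-a_1+e\delta,\qquad\delta=(k+2)a_1-(k+1)a_2.
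\]
Assume $a_1\ge a_2$, so $\delta\ge a_1$. If $e\le 0$, then $\omega(\theta)\le 0$, which is false. If $e\ge 1$, then $\omega(\theta)\ge a_2$, which contradicts $\theta\prec\ell_2/(k+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Suppose $\dim_\C M>n+1$ and $L$ is a Lagrangian sphere. By Lemma~\ref{lm:null}, we have $N=2k+1$ with $k>n$. By Proposition~\ref{prop:ax}\eqref{ax:eff}, every exponent $\beta$ of $B_{H,H^j}(0)$ is spherical, so $E(\beta)=\omega(\beta)\ge 0$. But by~\eqref{eq:degs}, the degree of $B_{H,H^j}(0)$ is $j-k$, which is negative for $j\le n$. So, $B=0$ in~\eqref{eq:tele}. This contradicts Lemma~\ref{lm:tele}.
\end{proof}

\subsection{Constructions}
The first construction is that of~\cite{ALP,BCi}.

\begin{lm}\label{lm:exist}
Let $X$ be as in Theorem~\ref{thm:Y} and suppose~\eqref{eq:cond} holds. If $Y$ is a point or has Gromov width greater than $a_1$, then $X$ contains a Lagrangian sphere.
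\end{lm}
\begin{proof}
Each factor of $X$ after the first, if not a point, admits a symplectic embedding of the closed ball of capacity $a_1$ of its own dimension. The product of these balls contains the ball $\{\pi|z|^2\le a_1\}\subset\C^{n_1+1}$. So, the sphere~\eqref{eq:alp} embeds in $X$.
\end{proof}

\begin{lm}\label{lm:degen}
Let $(X,\omega)$ be as in Theorem~\ref{thm:prod} and suppose~\eqref{eq:cond} holds. Then $X$ has a K\"ahler degeneration with only non-degenerate critical points that induces the class $[\omega]$.
\end{lm}
\begin{proof}
Write $k=n_1$ and $X=\CP^k\times Z$, so $\dim_\C Z=k+1$. Let $\mathcal L=\mathcal O(1,\ldots,1)$ on $Z$. Choose general sections $\sigma_0,\ldots,\sigma_k$, of $\mathcal L$. They vanish simultaneously on a non-empty finite set, where their differentials are linearly independent. Let $\mathcal P\to Z$ be the bundle of lines in $\mathcal O^{\oplus(k+1)}\oplus\mathcal L$, with fiber coordinates $[z_0:\cdots:z_k:\zeta]$. Let $\Delta$ be the unit disk with coordinate $t$, and set
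\[
\mathcal X=\Big\{\sum_{i=0}^kz_i\sigma_i=t\zeta\Big\}\subset\mathcal P\times\Delta.
\]
Where $\zeta=0$, we have $z\ne 0$, so the differential of $\sum_i z_i\sigma_i$ is non-zero. There, $\mathcal X$ is smooth and $t$ is a submersion. Where $\zeta\ne 0$, trivialize $\mathcal L$ locally and set $\zeta=1$. Then $\mathcal X$ is the graph of the function $t=\sum_iz_i\sigma_i$, whose critical points are the non-degenerate points $z=0$, $\sigma=0$. For $t\ne 0$, solving for $\zeta$ identifies the fiber with $\CP^k\times Z$.

Let $\xi$ be the first Chern class of the dual tautological bundle of $\mathcal P$. It restricts to $H_1$ on the smooth fibers. Since $\mathcal L^{\oplus(k+1)}\oplus\mathcal O$ is globally generated, the class $\xi+c_1(\mathcal L)$ contains a semipositive $(1,1)$-form that is positive on the fibers of $\mathcal P\to Z$. By~\eqref{eq:cond}, the class $\sum_{j\ge 2}(a_j-a_1)H_j$ is K\"ahler on $Z$. So,
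\[
a_1\big(\xi+c_1(\mathcal L)\big)+\sum_{j\ge 2}(a_j-a_1)H_j=a_1\xi+\sum_{j\ge 2}a_jH_j
\]
is a K\"ahler class on $\mathcal P$. The resulting K\"ahler form on $\mathcal X\subset\mathcal P\times\Delta$ induces $[\omega]$ on the smooth fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Clearly~\eqref{it:sph} implies~\eqref{it:hsph}. Theorem~\ref{thm:Y} with $Y$ a point shows that~\eqref{it:hsph} implies~\eqref{it:num}. By Lemmas~\ref{lm:exist} and~\ref{lm:degen}, condition~\eqref{it:num} implies~\eqref{it:sph} and~\eqref{it:deg}. Finally, each smooth fiber of a K\"ahler degeneration with isolated singularities contains a Lagrangian vanishing sphere~\cite[Section~5.2]{B1}. Cohomologous K\"ahler forms on $X$ are symplectomorphic, so~\eqref{it:deg} implies~\eqref{it:sph}.
\end{proof}

\subsection{Flag manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Identify $X$ with a complete flag variety $G/B$ in such a way that $\omega$ is K\"ahler. By Borel's theorem, $H^*(X)$ is generated by $H^2(X)$, and the Weyl group invariants of positive degree in the symmetric algebra of $H^2(X)$ map to zero. Let $Q$ be a quadratic invariant that is positive definite as a function on $H_2(X;\R)$. If $\theta\ne 0$ and $H(\theta)=1$, the image of $Q$ in $U/I_\theta$ is $Q(\theta)H^2$. Therefore,
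\[
p(\theta)=1\qquad\text{for all }\theta\ne 0.
\]

Let $\ell_1,\ldots,\ell_r$, be the classes of the Schubert curves. They form a basis of $\Pi$, and every effective class is a non-negative integer combination of them. Since $U=H^*(X)$, Definition~\ref{dfn:lines}\eqref{it:l1} holds. The curves of class $\ell_i$ are the fibers of a $\CP^1$-bundle from $G/B$ to a partial flag variety. So, $E(\ell_i)=2$, and exactly one such curve passes through each point. By the divisor axiom, $\gw_{\ell_i}(E,E,\PD[pt])=4$. Thus, the $\ell_i$ form a system of lines.

Let $L\subset X$ be a Lagrangian homology sphere of dimension $N\ge 3$. Every class of positive degree on $X$ restricts to zero on $L$, so $[L]=0$. Hence $\chi(L)=0$ and $N=2k+1$. Proposition~\ref{prop:main} gives $k\le p(\theta)=1$, so $N=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alc} A.~Alcolado, \emph{Extended Frobenius manifolds and the open WDVV equations}, Ph.D. thesis, McGill University, 2017.

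\bibitem{Alm} G.~F. de~Almeida, \emph{Open Hurwitz flat F manifolds}, arXiv:2503.09258.

\bibitem{ALP} M.~Audin, F.~Lalonde, and L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, Holomorphic curves in symplectic geometry, Progr. Math., vol.~117, Birkh\"auser, 1994, 271--321.

\bibitem{BKK} H.~Bae, J.~Kang, and S.~Kim, \emph{Rabinowitz Floer homology for Legendrian submanifolds in prequantization bundles}, arXiv:2606.31674.

\bibitem{B1} P.~Biran, \emph{Geometry of symplectic intersections}, Proceedings of the International Congress of Mathematicians, Vol.~II (Beijing, 2002), 241--255.

\bibitem{B2} P.~Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. \textbf{16} (2006), 279--326.

\bibitem{BCi} P.~Biran and K.~Cieliebak, \emph{Symplectic topology on subcritical manifolds}, Comment. Math. Helv. \textbf{76} (2001), 712--753.

\bibitem{BCo} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989.

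\bibitem{Du} B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, The Painlev\'e property, CRM Ser. Math. Phys., Springer, 1999, 287--412.

\bibitem{FOOO} K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math., vol.~46, 2009.

\bibitem{HH} A.~Hirschi and K.~Hugtenburg, \emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem{HS} A.~Hirschi and M.~Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov-Witten theory}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{Ka} Y.~Kawamoto, \emph{Isolated hypersurface singularities, spectral invariants, and quantum cohomology}, arXiv:2304.01847.

\bibitem{NU} Y.~Nohara and K.~Ueda, \emph{Floer cohomologies of non-torus fibers of the Gelfand-Cetlin system}, J. Symplectic Geom. \textbf{14} (2016), 1251--1293.

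\bibitem{PS} A.~Proserpio and I.~A.~B. Strachan, \emph{Dubrovin duality for open Hurwitz flat F-manifolds}, arXiv:2512.08795.

\bibitem{Se} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem{ST1} J.~P. Solomon and S.~B. Tukachinsky, \emph{Point-like bounding chains in open Gromov-Witten theory}, Geom. Funct. Anal. \textbf{31} (2021), 1245--1320, arXiv:1608.02495.

\bibitem{ST2} J.~P. Solomon and S.~B. Tukachinsky, \emph{Relative quantum cohomology}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:1906.04795.

\end{thebibliography}

\end{document}
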